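\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bP}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Nonlinear Uniformly Degenerate Parabolic Systems]
{Sharp Convergence and Rigidity for Nonlinear Uniformly Degenerate Parabolic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

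\begin{abstract}
We study convergent solutions of quasilinear uniformly degenerate parabolic systems. They are smooth up to the boundary at all finite times and converge in every H\"older norm of order below the characteristic exponents. If the linearization at the limit is symmetric, we prove that two solutions coincide once their difference vanishes, uniformly in time and near a single boundary point, to an order above these exponents. For scalar equations, we also find the late-time boundary profile and show that its amplitude determines the solution. We apply the results to the mean curvature flow in hyperbolic space and to the harmonic map heat flow between hyperbolic spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-Intro}

A geometric flow on hyperbolic space, written in the ball or half-space model, is a nonlinear parabolic system whose diffusion vanishes like the square of the distance to the ideal boundary. The standard examples are the harmonic map heat flow of Li and Tam \cite{LT1,LT2,LT3} and the mean curvature flow of radial graphs \cite{U,LX}. With such problems in view, Han and Xie \cite{HX2} developed a global Schauder theory for the linear scalar model, following their elliptic theory \cite{HX1}. They showed that solutions keep the boundary regularity of their data for finite time, and converge in $C^{k,\alpha}$ up to the boundary if $k+\alpha$ is less than the positive root of a characteristic polynomial. This leaves two questions. Do the nonlinear flows behave like the model? What does an individual solution do above the root? We answer the first for a general class of systems, and the second when the linearization at the limit is symmetric, as it is for the geometric flows.

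Let $\Omega\subset\R^n$, $n\ge2$, be a smooth bounded domain. Fix $\rho\in C^\infty(\bar\Omega)$ which is positive in $\Omega$ and vanishes exactly to first order on $\partial\Omega$. For $u:\Omega\times[0,\infty)\to\R^N$, consider
\begin{equation}\label{eq-main}
\partial_tu=\rho^2a_{ij}(x,u,\rho Du)\partial_{ij}u+F(x,u,\rho Du).
\end{equation}
Here $a_{ij}(x,u,p)$ and $F(x,u,p)$ are smooth on $\bar\Omega\times\R^N\times\R^{nN}$, and the scalars $a_{ij}$ form a symmetric positive definite matrix.

\begin{definition}\label{def-adm}
A solution $u\in C^\infty(\Omega\times[0,\infty))$ of \eqref{eq-main} is \emph{admissible with limit $v$} if $u(\cdot,0)\in C^\infty(\bar\Omega)$, each $\rho^lD^lu$ is bounded in $\Omega\times[0,\infty)$, and $|u(x,t)-v(x)|\le Ce^{-\delta t}$ for some $C,\delta>0$.
\end{definition}

These are the bounds supplied by barriers and interior estimates. No regularity at $\partial\Omega$ is assumed for $t>0$. We will see that $v\in C(\bar\Omega)$. For $x\in\partial\Omega$, the \emph{characteristic matrix} is
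$$
\bP(x,\mu)=\mu(\mu-1)aI+\mu\rho_iF_{p_i}+F_u,\qquad a=a_{ij}\rho_i\rho_j,
$$
with coefficients evaluated at $(x,v(x),0)$. We use two structure conditions. The first is the following.

\smallskip
\noindent(H1) At each $x\in\partial\Omega$, the matrix $\rho_iF_{p_i}$ is a multiple of $I$, $F_u$ is symmetric, and $\bP(x,\mu)$ is negative definite for small $\mu>0$.
\smallskip

For $N=1$, this follows from $F_u<0$, the boundary sign condition of \cite{HX2}. Under (H1), the eigenvalues $P_1\ge\dots\ge P_N$ of $\bP$ are quadratic polynomials in $\mu$ which differ by constants. Their positive roots $\gamma_1(x)\le\dots\le\gamma_N(x)$ are the \emph{characteristic exponents}. If $N=1$, we write $P$ and $\gamma$. Let $\cL$ be the linearization at $v$ of the right-hand side of \eqref{eq-main}.

\smallskip
\noindent(H2) For some constant $m$, we have $\partial_\mu\bP(x,m)=0$ on $\partial\Omega$, and $\cL$ is symmetric on $C_c^\infty(\Omega)$ for the inner product
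$$
\langle f,g\rangle=\int_\Omega Hf\cdot \bar g\,\rho^{-2m-1}dx .
$$
Here $H(x)$ is a real symmetric positive definite matrix such that $H^{-1}$ and all $\rho^lD^lH$ are bounded.

\subsection{Notations}\label{sec-Notations}
We write $C^s=C^{k,\alpha}$ for $s=k+\alpha$, $0\le\alpha<1$. Neighborhoods of boundary points are taken in $\bar\Omega$. We identify a collar of $\partial\Omega$ with $\partial\Omega\times[0,\rho_0]$, write its points as $(x',\rho)$, and set $\theta=\rho\partial_\rho$. We also set $J^lf=(\rho^jD^jf)_{j\le l}$. A \emph{uniformly degenerate operator} is a linear combination of the entries of $J^2$.

Fix finitely many smooth vector fields on $\bar\Omega$ which generate, over $C^\infty(\bar\Omega)$, those tangent to $\partial\Omega$. The symbol $Z^k$ stands for any product of at most $k$ of them. Set $\|f\|_k=\sum\sup_\Omega|Z^kf|$ and, for noninteger $\sigma>0$,
$$
\cA=\{f:\|f\|_k<\infty\text{ for all }k\},\qquad
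\cA^\sigma=\{f:Z^kf\in C^\sigma(\bar\Omega)\text{ for all }k\}.
$$
Both are Fr\'echet algebras, preserved by composition with smooth functions. Taylor's formula in $\rho$ gives $\cA^\sigma\subset C^\infty(\bar\Omega)+\rho^\sigma\cA$. Note that $[Z,\rho\partial_i]$ is a smooth combination of the $\rho\partial_j$.

The \emph{rate} of a function $g\ge0$ on $[0,\infty)$ is the infimum of all $\omega$ such that $e^{-\omega t}g(t)$ is bounded. If $g$ is locally bounded, this is $\limsup_{t\to\infty} t^{-1}\log g(t)$.

\subsection{Main Results}\label{sec-Main}
An explicit solution shows what can go wrong above the characteristic exponent.

\begin{example}\label{ex}
Consider $w_t=x^2w_{xx}+bxw_x+cw$ for $x>0$, with constants $b$ and $c<0$. Then $P(\mu)=\mu(\mu-1)+b\mu+c$. The function
$$
w=x^se^{P(s)t}\,t^{-1/2}\exp\Big\{-\frac{(\log x+P'(s)t)^2}{4t}\Big\},\qquad t\ge1,
$$
does not depend on $s$ and solves the equation. It vanishes to infinite order at $x=0$ and tends to zero uniformly. However, $\sup_xx^{-s}w=t^{-1/2}e^{P(s)t}$, which is unbounded for $s>\gamma$. The growth is carried by a Gaussian in $\log x$ that runs into the boundary.
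\end{example}

We will show that this behavior cannot be avoided by cancellation. We begin with the upper bounds.

\begin{thm}[Regularity and convergence]\label{thm-A}
Let $u$ be admissible with limit $v$. Then $u\in C^\infty(\bar\Omega\times[0,\infty))$. Assume $\mathrm{(H1)}$, and let $x_0\in\partial\Omega$ and $s>0$.

$\mathrm{(i)}$ If $s<\gamma_1(x_0)$, then $J^1u(\cdot,t)\to J^1v$ exponentially fast in $C^s(U)$, for some neighborhood $U$ of $x_0$.

$\mathrm{(ii)}$ If $s\ge\gamma_1(x_0)$ and $\eps>0$, then, for some neighborhood $U$ of $x_0$,
$$\|J^1u(\cdot,t)\|_{C^s(U)}\le Ce^{(P_1(x_0,s)+\eps)t}.$$
\end{thm}

The central result is a unique continuation theorem at infinite time.

\begin{thm}[Rigidity]\label{thm-B}
Let $u$ and $\tilde u$ be admissible with the same limit, and assume $\mathrm{(H1)}$ and $\mathrm{(H2)}$. Then each of the following implies $u\equiv\tilde u$.

$\mathrm{(i)}$ For some $x_0\in\partial\Omega$, $s>\gamma_N(x_0)$, and $\omega<P_N(x_0,s)$,
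$$|u-\tilde u|\le C\rho^se^{\omega t}\quad\text{in }U\times[0,\infty),$$
where $U$ is a neighborhood of $x_0$.

$\mathrm{(ii)}$ For some ball $B\subset\Omega$ and some $\omega<\min_{\partial\Omega}P_N(\cdot,m)$,
$$|u-\tilde u|\le Ce^{\omega t}\quad\text{in }B\times[0,\infty).$$
\end{thm}

The value $\omega=0$ is allowed in (i). Thus vanishing to a \emph{finite} order near one boundary point, uniformly in time, forces vanishing everywhere. No sign or smallness is required of $u-\tilde u$. Part (ii) limits the speed at which two solutions can approach each other. The heat equation in a bounded domain has no such limit, as its eigenfunctions show.

For scalar equations, the exponents in Theorems \ref{thm-A} and \ref{thm-B} match, and the profile of Example \ref{ex} is universal.

\begin{thm}[Boundary profile]\label{thm-C}
Let $N=1$, let $u$ and $\tilde u$ be admissible with the same limit, and assume $\mathrm{(H1)}$ and $\mathrm{(H2)}$. Suppose their initial values have the same Taylor series along an open set $\Gamma\subset\partial\Omega$. Then
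$$
R(x',s)=\lim_{t\to\infty}e^{-P(x',s)t}\int_0^{\rho_0}\rho^{-s-1}(u-\tilde u)(x',\rho,t)\,d\rho
$$
exists for $x'\in\Gamma$ and $s>\gamma(x')$, and is analytic in $s$. For $x_0\in\Gamma$ and $s>\gamma(x_0)$, we have, uniformly near $x_0$ as $t\to\infty$,
$$
u-\tilde u=\rho^se^{P(x',s)t}\Big[\frac{R(x',s)}{\sqrt{4\pi at}}
\exp\Big\{-\frac{(\log\rho+\partial_sP(x',s)t)^2}{4at}\Big\}+O(t^{-1})\Big].
$$
If $R$ vanishes on a nonempty open set of pairs $(x',s)$, then $u\equiv\tilde u$.
\end{thm}

We turn to the geometric flows. Let $S^n_+$ be the open upper unit hemisphere in the half-space model of $\mathbb H^{n+1}$, and set $y=z_{n+1}$ on it. The radial graphs $\{e^{\varphi(z,t)}z:z\in S^n_+\}$ move by mean curvature if
\begin{equation}\label{eq-mcf}
\partial_t\varphi=y^2\Big(\delta_{ij}-\frac{\varphi_i\varphi_j}{1+|\nabla\varphi|^2}\Big)\nabla_{ij}\varphi-ny\nabla y\cdot\nabla\varphi,
\end{equation}
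where derivatives refer to the round metric.

\begin{thm}\label{thm-D}
Fix a smooth function on $\partial S^n_+$, and consider its extensions $\varphi_0\in C^\infty(\bar S^n_+)$. For each of them, \eqref{eq-mcf} has a unique solution $\varphi\in C^\infty(\bar S^n_+\times[0,\infty))$ with initial value $\varphi_0$ and the fixed boundary value. Moreover:

$\mathrm{(i)}$ For every $\alpha\in(0,1)$, $\varphi(\cdot,t)$ converges exponentially fast in $C^{n,\alpha}(\bar S^n_+)$ to the minimal radial graph.

$\mathrm{(ii)}$ Let $k>n+1$ be real and $U$ be a neighborhood of a boundary point. Among the $\varphi_0$ with a given Taylor series along $U\cap\partial S^n_+$, all but at most one satisfy
$$
\limsup_{t\to\infty}\frac1t\log\|\varphi(\cdot,t)\|_{C^k(U)}=k(k-n-1).
$$

$\mathrm{(iii)}$ For two distinct solutions and any ball $B\subset S^n_+$, the rate of $\sup_B|\varphi-\tilde\varphi|$ is at least $-(n+1)^2/4$. This constant is optimal.
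\end{thm}

The static hemisphere shows that the exception in (ii) can occur. For even $n$, the minimal graph is smooth up to the boundary \cite{L,HJ}. In that case the initial value, every time slice, and the limit are all smooth up to the boundary, and yet the higher derivatives of the flow grow exponentially.

\begin{thm}\label{thm-E}
Let $n,N\ge2$, and let $f:S^{n-1}\to S^{N-1}$ be smooth with nowhere vanishing differential. Consider the extensions $\phi_0\in C^\infty(\bar B^n;\bar B^N)$ of $f$ with $1-|\phi_0|^2\ge c(1-|x|^2)$ for some $c>0$. Let $\phi$ be the harmonic map heat flow from $\mathbb H^n$ to $\mathbb H^N$ starting at $\phi_0$, in the ball models. Then $\phi\in C^\infty(\bar B^n\times[0,\infty))$. Moreover:

$\mathrm{(i)}$ For every $\alpha\in(0,1)$, $\phi(\cdot,t)$ converges exponentially fast in $C^{n,\alpha}(\bar B^n)$ to the Li--Tam harmonic extension of $f$.

$\mathrm{(ii)}$ Let $k>\frac12\big(n+1+\sqrt{(n-1)(n+7)}\big)$, for instance $k=n+2$, and let $U$ be a neighborhood of a boundary point. Among the $\phi_0$ with a given Taylor series along $U\cap S^{n-1}$, at most one has a flow that is bounded in $C^k(U)$.

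$\mathrm{(iii)}$ For two distinct flows and any ball $B\subset B^n$, the rate of $\sup_B|\phi-\tilde\phi|$ is at least $-(n-1)(n+7)/4$.
\end{thm}

We do not decide convergence for $\gamma_1\le s\le\gamma_N$. For scalar equations, this range is a single point.

We now comment on related work. Preservation of boundary expansions for finite time is known for the Ricci flow, by Bahuaud \cite{B} and Rochon \cite{R}. The first assertion of Theorem \ref{thm-A} is of the same kind, and we treat tangential derivatives before normal ones as in \cite{HX2}. For the linear heat equation on hyperbolic and symmetric spaces, drifting Gaussian profiles and direction-dependent amplitudes appear in \cite{V,P,CGM}. The function $R$ is also a parabolic relative of the radiation field of S\'a Barreto \cite{SB}. Mazzeo \cite{M2} proved unique continuation from the ideal boundary for elliptic equations. Lemmas \ref{lem-resolvent} and \ref{lem-Carleman} adapt ideas of \cite{M1,M2}, and Lemma \ref{lem-finite} uses the logarithmic convexity method of Agmon and Nirenberg \cite{AN}.

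The difficulty in Theorem \ref{thm-B} is that $u-\tilde u$ has no sign and solves a system with time-dependent coefficients, while the hypothesis is local. We use analytic continuation twice. Continuation in the order $s$ shows that, if the Gaussian is absent, the weighted norm near $x_0$ decays as fast as the solution itself. Continuation in the Laplace variable then shows that the slowest spectral component of $u-\tilde u$ vanishes to infinite order near $x_0$. A Carleman estimate rules this out.

Section \ref{sec-Reg} contains the proof of Theorem \ref{thm-A}. Section \ref{sec-Asym} derives a representation formula near the boundary, and Section \ref{sec-Rig} proves Theorems \ref{thm-B} and \ref{thm-C}. The geometric flows are treated in Section \ref{sec-Geom}, and the Carleman argument in Section \ref{sec-App}.

\section{The Regularity and Convergence of Solutions}\label{sec-Reg}

In this section, $u$ is admissible with limit $v$, and we write \eqref{eq-main} as $\partial_tu=\cF(x,J^2u)$. The interpolation inequality on unit balls in the coordinates $(x',\log\rho)$ gives
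\begin{equation}\label{eq-interp}
\|f\|_j\le C\|f\|_0^{1-j/k}\|f\|_k^{j/k}\quad\text{for }j\le k.
\end{equation}
Using it on each such ball with $k$ large, we obtain the following. If $\rho^Mf(\cdot,t)$ is bounded in $\cA$ uniformly in $t$ for some $M$, then, for all $j$ and $\eps>0$,
\begin{equation}\label{eq-upgrade}
|f|\le C\rho^\mu e^{\omega t}\ \text{ in }U\quad\Longrightarrow\quad
|Z^jf|\le C_{j,\eps}\rho^{\mu-\eps}e^{(\omega+\eps)t}\ \text{ in }U'.
\end{equation}
Here $U'\subset\subset U$ are relatively open in $\bar\Omega$. The same holds on finite time intervals.

\subsection{The Tangential Derivatives}

\begin{lemma}\label{lem-linear}
Let $L=\rho^2a_{ij}\partial_{ij}+\rho B_i\partial_i+B_0$, where the $a_{ij}(x,t)$ are scalar and uniformly positive definite, and all $J^l$ of the coefficients are bounded. There is a constant $K\ge1$ with the following property. Let $V$ be a smooth solution of $\partial_tV=LV+f$ in $\Omega\times[0,\infty)$, with $V(\cdot,0)\in\cA$ and $|V|\le C\rho^{-M}$ for some $M\ge0$. If $\omega\ge K$ and $|J^lf|\le C_le^{\omega t}$ for all $l$, then $|J^lV|\le C_l'e^{\omega t}$ for all $l$.
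\end{lemma}

\begin{proof}
The Cauchy inequality yields, for some $K\ge1$,
$$\partial_t|V|^2\le\rho^2a_{ij}\partial_{ij}|V|^2+K|V|^2+|f|^2.$$
If $C_1$ and $C_2$ are large, then $C_1e^{2\omega t}+\eps e^{C_2t}\rho^{-2M-1}$ is a supersolution for every $\eps>0$. It dominates $|V|^2$ at $t=0$ and near $\partial\Omega$. By the maximum principle and letting $\eps\to0$, we get $|V|\le Ce^{\omega t}$. The bounds for $J^lV$ follow from the scaled Schauder estimates, interior in space and up to $t=0$, on balls of radius comparable to $\rho$. See \cite[Section 5]{HX2}; the lower-order coupling is absorbed by interpolation.
\end{proof}

\begin{lemma}\label{lem-conormal}
The limit $v$ belongs to $\cA$ and is a stationary solution. After decreasing $\delta$, we have $\|u(\cdot,t)-v\|_k\le C_ke^{-\delta t}$ for all $k$.
\end{lemma}

\begin{proof}
Let $\beta_k$ be the supremum over $l$ of the rates of $\|J^lu(\cdot,t)\|_k$. Define $\alpha_k$ in the same way for $u(\cdot,t+1)-u(\cdot,t)$. Then $\beta_0\le0$. Interpolation on balls of radius comparable to $\rho$ gives $\alpha_0\le-\delta$.

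Let $L$ be the linearization of $\cF$ along $u$, and let $K$ be given by Lemma \ref{lem-linear}. We have $|Z^ku|\le C\rho^{-k}$ and $(\partial_t-L)Z^ku=f_k$, where each $J^lf_k$ is a sum of bounded functions times possibly empty products
$$\prod_iJ^{l_i}Z^{j_i}u,\qquad 1\le j_i<k,\quad \sum_i j_i\le k.$$
Lemma \ref{lem-linear} therefore gives
\begin{equation}\label{eq-beta}
\beta_k\le\max\Big\{K,\ \max\sum_i\beta_{j_i}\Big\}.
\end{equation}
In particular, $\beta_k<\infty$ by induction. Summing differences, we get $\alpha_k\le\beta_k\le\max\{\alpha_k,0\}$. By \eqref{eq-interp},
\begin{equation}\label{eq-alpha}
\alpha_j\le-\Big(1-\frac jk\Big)\delta+\frac jk\beta_k\quad\text{for }1\le j<k.
\end{equation}
If $\beta_k>K$, these inequalities give $\beta_j<j\beta_k/k$ for $1\le j<k$, contradicting \eqref{eq-beta}. Hence $\beta_k\le K$ for all $k$. Letting $k\to\infty$ in \eqref{eq-alpha}, we obtain $\alpha_j\le-\delta$ for all $j$, and the estimate follows by summation. Finally, $\partial_tu\to\cF(x,J^2v)$, and this limit is zero since $u$ is bounded.
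\end{proof}

\subsection{The Normal Derivatives}
In the collar, $\cF$ is a smooth function of $x$ and of
$$u,\quad\theta u,\quad\theta^2u,\quad\rho D_{x'}u,\quad\rho D_{x'}\theta u,\quad\rho^2D^2_{x'}u.$$
Let $A_0,A_1,A_2$ be its derivatives with respect to $u,\theta u,\theta^2u$, evaluated along $u$. They are bounded, and $A_2$ is a scalar with a positive lower bound. Set $u_k=\partial_\rho^ku$. We use
$$\partial_\rho^k\theta=(\theta+k)\partial_\rho^k,\qquad \partial_\rho^k(\rho f)=(\theta+k)\partial_\rho^{k-1}f.$$
For $k\ge1$ and any $s$, it follows that $V=\rho^{k-s}u_k$ satisfies
\begin{equation}\label{eq-V}
\partial_tV=A_2(\theta+s)^2V+A_1(\theta+s)V+A_0V+\rho^{k-s}g_k .
\end{equation}
By Lemma \ref{lem-conormal}, $\rho^ku_k$ is bounded in $\cA$, and $g_k$ is a sum of bounded functions times possibly empty products
\begin{equation}\label{eq-products}
\prod_iZ^{l_i}u_{j_i},\qquad 1\le j_i<k,\quad\sum_i j_i\le k.
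\end{equation}
For fixed $x'$, we regard \eqref{eq-V} as a system in the variables $(\rho,t)$.

\begin{lemma}\label{lem-smooth}
We have $u\in C^\infty(\bar\Omega\times[0,\infty))$. The Taylor series of $u(\cdot,t)$ along an open set $\Gamma\subset\partial\Omega$ is determined by that of $u(\cdot,0)$ along $\Gamma$.
\end{lemma}

\begin{proof}
Fix $T$. We claim that $\rho^\eps Z^ju_k$ is bounded for $t\le T$, for all $j$, $k$, and $\eps>0$. This holds for $k=0$. If it holds below $k$, then $\rho^\eps g_k$ is bounded. We apply the maximum principle argument of Lemma \ref{lem-linear} to \eqref{eq-V} on $0<\rho\le\rho_0$, with $s=k-\eps$. This shows that $\rho^\eps u_k$ is bounded, and \eqref{eq-upgrade} completes the induction. Integrating in $\rho$, we find that all spatial derivatives are bounded for $t\le T$. The equation then gives the time derivatives.

At $\rho=0$, we have $\partial_tu=F(x,u,0)$. Moreover, \eqref{eq-V} with $s=k$ becomes an ordinary differential equation for $u_k$, whose coefficients involve only $u_0,\dots,u_{k-1}$ and their $x'$-derivatives. This proves the second assertion.
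\end{proof}

Consequently, $J^2v$ is a uniform limit of functions continuous in $\bar\Omega$, and $\rho Dv$ and $\rho^2D^2v$ vanish on $\partial\Omega$. Hence $F(x,v,0)=0$ on $\partial\Omega$ and, for $x_0\in\partial\Omega$ and all $\mu$,
\begin{equation}\label{eq-limit}
A_2\mu^2+A_1\mu+A_0\to\bP(x_0,\mu)\quad\text{as }(x,t)\to(x_0,\infty).
\end{equation}

\begin{lemma}\label{lem-growth}
Assume $\mathrm{(H1)}$, fix $x_0\in\partial\Omega$, and set $P^+(s)=\max\{P_1(x_0,s),0\}$. For all integers $j,k\ge0$, $s\in[0,k]$, and $\eps>0$, there is a neighborhood of $x_0$ in which, for all $t\ge0$,
$$|Z^ju_k|\le C\rho^{s-k-\eps}e^{(P^+(s)+\eps)t}.$$
\end{lemma}

\begin{proof}
The function $P^+$ is convex and nonnegative, and $P^+(0)=0$. So it is nondecreasing and superadditive on $[0,\infty)$. We use induction on $k$, the case $k=0$ being Lemma \ref{lem-conormal}. For $s\le k-1$, we use $\rho u_k=\theta u_{k-1}$.

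Let $k-1<s\le k$ and $\eps<s$. In \eqref{eq-products}, we estimate the first factor with the order $j_1-(k-s)$ and the others with the orders $j_i$. These orders are nonnegative, and their sum is at most $s$. Thus, near $x_0$,
$$|\rho^{k-s+\eps}g_k|\le Ce^{(P^+(s)+\eps)t}.$$
Set $V=\rho^{k-s+\eps}u_k$ and use \eqref{eq-V} with $s-\eps$ in place of $s$. By \eqref{eq-limit} and (H1), $A_1$ is close to a scalar matrix for $x$ near $x_0$ and $t\ge T$, with $T$ large. The deviation is absorbed by $A_2|\theta V|^2$ through the Cauchy inequality. In this region we obtain, with a bounded scalar $b$,
$$
\partial_t|V|^2\le A_2\theta^2|V|^2+b\,\theta|V|^2+(2P^+(s)+3\eps)|V|^2+Ce^{2(P^+(s)+\eps)t}.
$$
The function $V$ is bounded for $t\le T$ by Lemma \ref{lem-smooth}, and $|V|\le C\rho^{-k}$ for all $t$. The maximum principle on $0<\rho\le r$, as before, yields $|V|\le Ce^{(P^+(s)+2\eps)t}$. We conclude by \eqref{eq-upgrade}.
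\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
The smoothness is Lemma \ref{lem-smooth}. For $k-1<s<k$, a bound $|D^kf|\le M\rho^{s-k}$, together with $|f|\le M$, gives a local bound $CM$ for the $C^s$-norm. We apply Lemma \ref{lem-growth} at an order slightly larger than $s$. For all $j$, $s>0$, and $\eps>0$, we get a neighborhood $U$ of $x_0$ such that
$$\|Z^ju(\cdot,t)\|_{C^s(U)}\le Ce^{(P^+(s)+\eps)t}.$$
This proves (ii). If $s<s'<\gamma_1(x_0)$, then $P^+(s')=0$. Interpolating between this bound at the order $s'$ and Lemma \ref{lem-conormal}, we obtain
$$\|Z^j(u(\cdot,t+1)-u(\cdot,t))\|_{C^s(U)}\le Ce^{-\delta't},\qquad \delta'=\frac\delta2\Big(1-\frac s{s'}\Big).$$
Summation gives (i).
\end{proof}

The constant $\delta'$ does not depend on $j$. A covering argument and the equation thus give the following result.

\begin{corollary}\label{cor-Asigma}
Assume $\mathrm{(H1)}$, and let $\sigma\in(0,\min\gamma_1)$ be noninteger. Then $v\in\cA^\sigma$, and there is $\delta>0$ such that $\partial_t^j(u-v)=O(e^{-\delta t})$ in every seminorm of $\cA^\sigma$, for every $j\ge0$.
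\end{corollary}

\section{The Asymptotic Behavior of Solutions}\label{sec-Asym}

In this section and the next, $u$ and $\tilde u$ are admissible with the same limit $v$, and (H1) and (H2) hold. Since $P_1(x,\cdot)$ has its minimum at $m$, we can fix a noninteger $\sigma$ with $\max\{m,0\}<\sigma<\min\gamma_1$. Averaging the linearizations between $\tilde u$ and $u$, we find that $w=u-\tilde u$ satisfies
\begin{equation}\label{eq-w}
\partial_tw=\cL w+\cE(t)w .
\end{equation}
Both $\cL$ and $\cE$ are uniformly degenerate with scalar principal parts. By Corollary \ref{cor-Asigma}, the coefficients of $\cL$ are in $\cA^\sigma$. Those of $\cE$, and all their $t$-derivatives, are $O(e^{-\delta t})$ in $\cA^\sigma$. In the collar,
\begin{equation}\label{eq-indicial}
\cL=\bP(x',\theta)+\rho^\eta\cQ,\qquad\eta=\min\{\sigma,1\},
\end{equation}
where $\cQ$ is a combination of the $Z^2$ with coefficients in $\cA$.

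Fix $x_0\in\partial\Omega$ and define, for $\mu\in\R$,
$$
\Lambda(\mu)=\inf\{\omega:|w|\le C\rho^\mu e^{\omega t}\text{ in }U\times[0,\infty)\text{ for some }C\text{ and }U\ni x_0\}.
$$
This function takes values in $[-\infty,\infty]$. It is nondecreasing, and it is convex since we may take geometric means of two bounds. Note that \eqref{eq-upgrade} applies to $w$.

For each $x'$, choose an orthonormal eigenbasis of $F_u$. A superscript $j$ denotes the component corresponding to $P_j$. No regularity of this basis in $x'$ is needed. We often omit $x'$ from the notation.

\begin{lemma}\label{lem-Mellin}
Let $\mu,\omega\in\R$ satisfy $\Lambda(\mu)\le\omega$. Assume that $\Lambda<\omega$ at some point to the left of $\mu$, and $\Lambda<\infty$ at some point to the right. Then there is $\eps>0$ such that the following holds for $x'$ near $x_0$ and any cutoff function $\chi(\rho)$ with small support and equal to $1$ near $0$. The limit
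$$R_j(\zeta)=\lim_{t\to\infty}e^{-P_j(\zeta)t}\int_0^\infty\rho^{-\zeta-1}\chi w^j\,d\rho$$
is a bounded holomorphic function on $\{|\Re\zeta-\mu|<\eps,\ \Re P_j(\zeta)>\omega-2\eps\}$, and
\begin{equation}\label{eq-rep}
\rho^{-\mu}\chi w^j=\frac1{2\pi}\int_{I_j}\rho^{i\xi}e^{P_j(\mu+i\xi)t}R_j(\mu+i\xi)\,d\xi+O(e^{(\omega-2\eps)t}),
\end{equation}
where $I_j=\{\xi\in\R:P_j(\mu)-a\xi^2>\omega-2\eps\}$. The bounds are uniform in $x'$ and $\rho$.
\end{lemma}

\begin{proof}
Set $W=\chi w$. Then $\partial_tW=\bP(\theta)W+f$, where
$$f=\chi\rho^\eta\cQ w+\chi\cE w-[\bP(\theta),\chi]w.$$
By convexity, $\Lambda(\mu-\eta/2)<\omega$ and $\Lambda(\mu+3\eps)\le\omega+C\eps$ for small $\eps$. We use the first inequality for the first and third terms of $f$, and the second inequality for $\cE w$, which has the extra factor $e^{-\delta t}$. For $\eps$ small, \eqref{eq-upgrade} gives, for $l\le2$,
$$|\theta^lf|\le C\rho^{\mu+2\eps}e^{(\omega-3\eps)t},\qquad|\theta^lW|\le C\rho^{\mu+2\eps}e^{Ct}.$$

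Write $\mathcal Mg(\zeta)=\int_0^\infty\rho^{-\zeta-1}g\,d\rho$ and $\xi=\Im\zeta$. For $|\Re\zeta-\mu|<\eps$, we have
$$\partial_t\mathcal MW^j=P_j(\zeta)\mathcal MW^j+\mathcal Mf^j,$$
with
$$|\mathcal MW(\zeta,0)|\le\frac C{1+\xi^2},\qquad|\mathcal Mf(\zeta,t)|\le\frac{Ce^{(\omega-3\eps)t}}{1+\xi^2}.$$
If $\Re P_j(\zeta)\le\omega-2\eps$, we integrate from $t=0$ and obtain $|\mathcal MW^j|\le C(1+\xi^2)^{-1}e^{(\omega-2\eps)t}$. Otherwise,
$$R_j(\zeta)=\mathcal MW^j(\zeta,0)+\int_0^\infty e^{-P_j(\zeta)t}\mathcal Mf^j\,dt$$
is bounded and holomorphic, and
$$
\big|\mathcal MW^j-e^{P_j(\zeta)t}R_j\big|=\Big|\int_t^\infty e^{P_j(\zeta)(t-\tau)}\mathcal Mf^j\,d\tau\Big|\le\frac{Ce^{(\omega-3\eps)t}}{1+\xi^2}.
$$
Since $\Re P_j(\mu+i\xi)=P_j(\mu)-a\xi^2$, Mellin inversion on $\Re\zeta=\mu$ gives \eqref{eq-rep}.
\end{proof}

The first analytic continuation is contained in the next result.

\begin{corollary}\label{cor-const}
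If $\Lambda(s)<P_N(x_0,s)$ for some $s$, then $\Lambda$ is constant on $(-\infty,s)$.
\end{corollary}

\begin{proof}
Otherwise, by convexity, $\Lambda$ is finite and strictly increasing on some interval $(s_0,s)$. Choose $\mu\in(s_0,s)$ with $P_N(x_0,\mu)>\Lambda(s)$, and apply Lemma \ref{lem-Mellin} with $\omega=\Lambda(\mu)$. Take $\omega'$ with $\Lambda(s)<\omega'<P_N(x_0,\mu)$. Near $x_0$ we have $|w|\le C\rho^se^{\omega't}$. Hence $R_j(\zeta)=0$ for all $j$, all real $\zeta$ near $\mu$, and all $x'$ near $x_0$. Since $I_j$ is an interval containing $0$, $R_j$ vanishes on $\mu+iI_j$ by analyticity. Now \eqref{eq-rep} gives $\Lambda(\mu)\le\omega-2\eps$, a contradiction.
\end{proof}

\section{The Rigidity of Solutions}\label{sec-Rig}

\subsection{The Resolvent}
Let $\cH$ be the complex Hilbert space defined by the inner product in (H2), with norm $\|\cdot\|$. Set $\cH^\infty=\{f:Z^kf\in\cH\text{ for all }k\}$. By the Sobolev embedding in the coordinates $(x',\log\rho)$,
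$$\rho^{m+\eps}\cA\subset\cH^\infty\subset\rho^m\cA\quad\text{for all }\eps>0.$$
The function $w(\cdot,t)$ need not belong to $\cH$. We therefore work in the Fr\'echet space
$$
X=C^\infty(\bar\Omega)+\cH^\infty=\bigoplus_{0\le k\le m}\chi(\rho)\rho^kC^\infty(\partial\Omega)\ \oplus\ \cH^\infty,
$$
where $\chi$ is a cutoff function for the collar. We have $\cA^\sigma\subset X\subset\rho^{\mu_0}\cA$, with $\mu_0=\min\{m,0\}$. The operators $Z$ and multiplication by $\cA^\sigma$ act continuously on $X$, and hence so do $\cL$ and $\cE$.

\begin{lemma}\label{lem-resolvent}
For $\lambda\in\mathbb C\setminus\R$, the operator $\lambda-\cL$ is invertible on $X$, and its inverse is holomorphic in $\lambda$. Each seminorm of $(\lambda-\cL)^{-1}f$ is bounded by a seminorm of $f$ times a power of $1+|\lambda|+|\Im\lambda|^{-1}$.
\end{lemma}

\begin{proof}
Summing scaled interior $W^{2,2}$-estimates, we get $\|J^2f\|\le C(\|\cL f\|+\|f\|)$ whenever $f,\cL f\in\cH$. Cutoff functions of $\rho/\eps$ show that $C_c^\infty(\Omega)$ is dense in $\{f:J^2f\in\cH\}$. So $\cL$ is self-adjoint on this domain, and
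$$\|J^2(\lambda-\cL)^{-1}f\|\le C\frac{1+|\lambda|}{|\Im\lambda|}\|f\|.$$
The iterated commutators of $\cL$ with the $Z$ are uniformly degenerate operators with coefficients in $\cA$. Taking difference quotients along the flows of the $Z$, we obtain by induction the same bound for $J^2Z^k(\lambda-\cL)^{-1}f$, with the $(k+1)$-th power of the fraction and with $\sum\|Z^kf\|$ in place of $\|f\|$. This proves the assertion on the invariant subspace $\cH^\infty$.

On $X/\cH^\infty=\bigoplus_kC^\infty(\partial\Omega)$, the operator $\cL$ is a triangular matrix of differential operators with smooth coefficients. Its diagonal entries are the symmetric matrices $\bP(x',k)$. So the assertion holds on the quotient, and hence on $X$. The resolvent identity gives the holomorphy.
\end{proof}

Let $\mathbb D$ be a disc with real center and $I=\mathbb D\cap\R$. We call a holomorphic function $Y$ on $\mathbb D\setminus\R$, with values in a Fr\'echet space, \emph{tempered} if each seminorm of $Y$ is bounded by a power of $|\Im\lambda|^{-1}$. Its \emph{jump} is the distribution
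$$
z_\psi=\lim_{\eps\to0+}\int_I\psi(\lambda)\big[Y(\lambda+i\eps)-Y(\lambda-i\eps)\big]d\lambda,\qquad\psi\in C_c^\infty(I).
$$
The limit exists, and each seminorm of $z_\psi$ is bounded by some $C^M$-norm of $\psi$. If the jump vanishes, then $Y$ extends holomorphically to $\mathbb D$. See \cite[Section 3.1]{H2}; the proofs apply to each seminorm.

The second analytic continuation is contained in the next lemma. For $U=\Gamma\times[0,r)$, with $\Gamma$ a coordinate ball in $\partial\Omega$ centered at $x_0$, let $\cA(U)$ be the space of functions with all $Z^k$-derivatives bounded in $U\cap\Omega$.

\begin{lemma}\label{lem-flat}
Let $\lambda_0\in\R$ and $\mu>m$ satisfy $P_N(x_0,\mu)>\lambda_0$. There is $r_0>0$ such that the following holds if $\mathbb D$ is centered at $\lambda_0$ and the diameters of $\mathbb D$ and $U$ are less than $r_0$. Let $G:\mathbb D\to\rho^\mu\cA(U)$ be bounded and holomorphic, and let $Y:\mathbb D\setminus\R\to\rho^{\mu_0}\cA(U)$ be tempered, with $(\lambda-\cL)Y=G$. Assume that $Y(\lambda)\in\rho^\mu\cA(U)$ for $\lambda$ in a nonempty open subset of each half-disc. Then the jump of $Y$ is a distribution with values in $\rho^M\cA(U)$, for every $M$.
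\end{lemma}

\begin{proof}
By a \emph{root}, we mean a solution $\zeta$ of $P_j(x',\zeta)=\lambda$ for some $j$. At $(x_0,\lambda_0)$, a nonreal root has real part $m$. A real root is less than $\mu$, since $P_j$ increases on $[m,\infty)$ and $P_j(\mu)>\lambda_0$. Choose $\mu_0<\mu_1<\mu_2<\cdots\to\infty$, with gaps at most $\eta$, such that no root has real part $\mu_i$ for $i\ge1$. For $r_0$ small and $(x',\lambda)\in\bar\Gamma\times\bar{\mathbb D}$, the roots still avoid these lines and have real parts less than $\mu$.

For $\nu=\mu_i$ with $i\ge1$, or $\nu\ge\mu$, set
$$
K_\nu f=\int_0^rk_\nu\Big(\frac\rho{\rho'}\Big)f(x',\rho')\frac{d\rho'}{\rho'},\qquad
k_\nu(\tau)=\frac1{2\pi i}\int_{\Re\zeta=\nu}\tau^\zeta(\lambda-\bP(x',\zeta))^{-1}d\zeta.
$$
Moving the contour slightly in both directions, we see that $k_\nu$ and its $x'$-derivatives are $O(\tau^\nu e^{-c|\log\tau|})$. Thus $K_\nu$ is a right inverse of $\lambda-\bP(\theta)$ on $\rho^\nu\cA(U)$, bounded and holomorphic in $\mathbb D$. (The $\theta$-derivatives are controlled by the ordinary differential equation.)

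Step 1. We remove $G$ to high order. Set $V_0=K_\mu G$ and $V_l=K_{\mu+l\eta}(\rho^\eta\cQ V_{l-1})$ for $l\ge1$. These are holomorphic in all of $\mathbb D$. Hence $Y'=Y-V_0-\dots-V_l$ has the same jump as $Y$. By \eqref{eq-indicial},
$$(\lambda-\bP(\theta))Y'=f,\qquad f=\rho^\eta\cQ Y'+\rho^\eta\cQ V_l .$$

Step 2. We claim that $Y'$ is tempered in $\rho^{\mu_i}\cA(U)$ whenever $\mu_i\le\mu+l\eta$. Since $l$ is arbitrary, this implies the lemma. The claim holds for $i=0$. If it holds for $i-1$, then $f$ is tempered in $\rho^{\mu_i}\cA(U)$, and $Y_0=Y'-K_{\mu_i}f$ solves $(\lambda-\bP(\theta))Y_0=0$.

Write this as a first-order system for $(Y_0,\theta Y_0)$. The eigenvalues of its matrix are the roots. Let $\Pi(x',\lambda)$ be the spectral projection for the roots with $\Re\zeta<\mu_i$. It is smooth in $x'$ and holomorphic in $\lambda$. For $\lambda$ in the given open sets, $Y_0=O(\rho^{\min\{\mu,\mu_i\}})$, while all these roots satisfy $\Re\zeta<\min\{\mu,\mu_i\}$. So
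$$\Pi(Y_0,\theta Y_0)\big|_{\rho=r/2}=0$$
for such $\lambda$. By analyticity, this holds in both half-discs. Therefore $Y_0$ involves only roots with $\Re\zeta>\mu_i$. Its Cauchy data at $\rho=r/2$ and their $x'$-derivatives are tempered, so $Y_0$ is tempered in $\rho^{\mu_i}\cA(U)$. This proves the claim.
\end{proof}

\subsection{The Rate of Convergence}
Let $\omega_*$ be the supremum, over the seminorms of $X$, of the rates of $w(\cdot,t)$. Since $\cA^\sigma\subset X$, we have $\omega_*<0$.

\begin{lemma}\label{lem-finite}
Assume $w\not\equiv0$. Then $\omega_*>-\infty$. If $w(\cdot,t)\notin\cH^\infty$ for some $t$, then $\omega_*\ge\min_{\partial\Omega}P_N(\cdot,m)$.
\end{lemma}

\begin{proof}
Suppose first that $w(\cdot,t)\notin\cH^\infty$ for some $t$. Let $w_k(x',t)$, $k\le m$, be the first Taylor coefficient of $w$ in $\rho$ which does not vanish identically. By \eqref{eq-w},
$$\partial_tw_k=\big(\bP(x',k)+O(e^{-\delta t})\big)w_k .$$
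At a point $x'$ where $w_k(x',\cdot)\not\equiv0$, we get $|w_k|\ge ce^{P_N(x',k)t}$. Since $P_N(x',k)\ge P_N(x',m)$, both assertions follow.

Suppose now that $w(\cdot,t)\in\cH^\infty$ for all $t$. Let $\rho^2e_{ij}\partial_{ij}$ be the principal part of $\cE$, and set
$$
\cE_0f=\rho^{2m+1}H^{-1}\partial_i(\rho^{1-2m}He_{ij}\partial_jf),\qquad S(t)=K-\cL-\cE_0 .
$$
Then $S$ is symmetric, and $\langle Sf,f\rangle\ge c\|J^1f\|^2$ if $K$ is large. Moreover, $\partial_tw=(K-S)w+g$, with
$$\|g\|\le Ce^{-\delta t}\|J^1w\|,\qquad|\langle S'w,w\rangle|\le Ce^{-\delta t}\|J^1w\|^2.$$
Start at a time when $w\ne0$. As long as $w\ne0$, the quotient $\cN=\langle Sw,w\rangle/\|w\|^2$ satisfies
\begin{align*}
\cN'\|w\|^2&=\langle S'w,w\rangle-2\|(S-\cN)w\|^2+2\langle(S-\cN)w,g\rangle\\
&\le\langle S'w,w\rangle+\tfrac12\|g\|^2\le Ce^{-\delta t}\cN\|w\|^2 .
\end{align*}
So $\cN$ is bounded, and hence $(\log\|w\|)'\ge-C$. Thus $\|w\|\ge ce^{-Ct}$ at all later times.
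\end{proof}

\begin{thm}\label{thm-key}
Assume $w\not\equiv0$.

$\mathrm{(i)}$ For every ball $B\subset\subset\Omega$, the rate of $\sup_B|w|$ equals $\omega_*$.

$\mathrm{(ii)}$ If $s>m$ and $P_N(x_0,s)>\omega_*$, then $\Lambda(s)\ge P_N(x_0,s)$.
\end{thm}

\begin{proof}
Step 1. We construct the slowest spectral component of $w$. Take a smooth function $\kappa(t)$ which vanishes near $0$ and equals $1$ for $t\ge1$. Then
$$(\partial_t-\cL)(\kappa w)=g,\qquad g=\kappa\cE w+\kappa'w.$$
By \eqref{eq-w}, every $\partial_t^jg$ has rate at most $\omega_*-\delta$ in every seminorm of $X$. Hence $G(\lambda)=\int_0^\infty e^{-\lambda t}g\,dt$ is holomorphic for $\Re\lambda>\omega_*-\delta$ and rapidly decreasing in $\Im\lambda$. For nonreal $\lambda$ in this half-plane, set
$$Y(\lambda)=(\lambda-\cL)^{-1}G(\lambda).$$
For $\Re\lambda>\omega_*$, this agrees with the Laplace transform of $\kappa w$.

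Let $\mathbb D$ be any disc centered at $\omega_*$ with radius less than $\delta/2$. By Lemma \ref{lem-resolvent}, $Y$ is tempered in $X$ on $\mathbb D\setminus\R$. Its jump satisfies
\begin{equation}\label{eq-eigen}
\cL z_\psi=z_{\lambda\psi}.
\end{equation}
The jump is not identically zero. Otherwise, $Y$ would be holomorphic for $\Re\lambda>\omega_*-2\eps$, for some $\eps>0$, and rapidly decreasing in $\Im\lambda$. Laplace inversion on the line $\Re\lambda=\omega_*-\eps$ would then contradict the definition of $\omega_*$.

Step 2. We show that the jump cannot vanish on a ball $B\subset\Omega$. Suppose that $z_\psi=0$ in $B$ for all $\psi$. Fix $\psi$ and set
$$E(x,\tau)=z_{\psi_\tau}(x),\qquad\psi_\tau(\lambda)=\psi(\lambda)\cos(\tau\sqrt\lambda),$$
noting that $\cos(\tau\sqrt\lambda)$ is entire in $\lambda$. By \eqref{eq-eigen}, $(\partial_\tau^2+\cL)E=0$ in $\Omega\times\R$. This is an elliptic system with scalar principal part, and $E=0$ in $B\times\R$. By Aronszajn's unique continuation theorem \cite{A}, $E\equiv0$. So $z_\psi=E(\cdot,0)=0$ for all $\psi$, contradicting Step 1.

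If the rate of $\sup_B|w|$ were less than $\omega_*$, then $Y|_B$ would be holomorphic near $\omega_*$. For $\mathbb D$ small, the jump would vanish on $B$. This proves (i).

Step 3. We prove (ii). Suppose $\Lambda(s)<P_N(x_0,s)$. Since $X\subset\rho^{\mu_0}\cA$, we have $\Lambda(\mu_0)\le\omega_*$. By Corollary \ref{cor-const}, $\Lambda\le\omega_*$ on $(-\infty,s)$. Choose $\mu\in(m,s)$ with $P_N(x_0,\mu)>\omega_*$, and let $r_0$ be given by Lemma \ref{lem-flat} with $\lambda_0=\omega_*$. Let $\mathbb D$ have radius $2\eps$, where $4\eps<\min\{\delta,r_0\}$. By \eqref{eq-upgrade}, there is a neighborhood $U$, of diameter less than $r_0$, in which
$$|Z^jw|\le C_j\rho^\mu e^{(\omega_*+\eps)t}\quad\text{for all }j.$$
Hence $G$ is bounded and holomorphic in $\mathbb D$ with values in $\rho^\mu\cA(U)$, and $Y(\lambda)\in\rho^\mu\cA(U)$ for $\Re\lambda>\omega_*+\eps$. By Lemma \ref{lem-flat}, the jump takes values in $\rho^M\cA(U)$ for every $M$.

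Fix $\psi$ and a constant $b>2\sup_{\mathbb D}|\lambda|$. Set $\psi_k=(\lambda/b)^k\psi$ and $z=(z_{\psi_k})_{k\ge0}$. Every $C^M$-norm of $\psi_k$ decays geometrically in $k$. So $z$ is a smooth $\ell^2$-valued function, with $|J^2z|\le C_M\rho^M$ in $U$ for every $M$. By \eqref{eq-eigen}, $\cL z_{\psi_k}=bz_{\psi_{k+1}}$, and so $|\cL z|\le b|z|$. By Lemma \ref{lem-Carleman}, $z_\psi=0$ in a neighborhood of $x_0$ that does not depend on $\psi$. This contradicts Step 2.
\end{proof}

\begin{remark}\label{rem-spec}
If $w\not\equiv0$ and $w(\cdot,t)\in\cH^\infty$ for all $t$, then $G$ takes values in $\cH^\infty$. Step 1 then shows that $\omega_*$ lies in the spectrum of $\cL$ on $\cH$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-B}]
Assume $w\not\equiv0$. If $s>\gamma_N(x_0)$, then $s>m$ and $P_N(x_0,s)>0>\omega_*$. So Theorem \ref{thm-key}(ii) excludes (i).

If (ii) holds, then $\omega_*<\min_{\partial\Omega}P_N(\cdot,m)$ by Theorem \ref{thm-key}(i). By Lemma \ref{lem-finite}, $w(\cdot,t)\in\cH^\infty\subset\rho^m\cA$ for all $t$. Take any $x_0\in\partial\Omega$. Then $\Lambda(m)\le\omega_*$. Also, $\Lambda<\infty$ at some point to the right of $m$, because $w$ is bounded in $\cA^\sigma$ and its Taylor coefficients of order at most $m$ vanish. By convexity, for $s>m$ close to $m$, both $\Lambda(s)$ and $\omega_*$ are less than $P_N(x_0,s)$. This contradicts Theorem \ref{thm-key}(ii).
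\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-C}]
By Lemma \ref{lem-smooth}, $w(\cdot,t)$ vanishes to infinite order on $\Gamma$ for all $t$. Fix $x_0\in\Gamma$ and $s>\gamma(x_0)$. Theorem \ref{thm-A}(ii) and Taylor's formula give $\Lambda(\mu)\le P(x_0,\mu)$ for $\mu\ge s$. Also, $\Lambda(0)<0$. So Lemma \ref{lem-Mellin} applies with $\mu=s$ and $\omega=P(x_0,s)>0$. Since $w$ is bounded and $P>0$ near $(x_0,s)$, the cutoff function does not affect the limit defining $R$ there. This gives the existence and analyticity of $R$.

For $x'$ near $x_0$, we have $P(x',s)>\omega-\eps$. Thus the interval in \eqref{eq-rep} contains a fixed neighborhood of $0$, and the error there is $O(e^{(P(x',s)-\eps)t})$. We insert
$$P(s+i\xi)=P(s)+i\xi\,\partial_sP(s)-a\xi^2,\qquad R(s+i\xi)=R(s)+O(|\xi|).$$
Evaluating the Gaussian integral gives the stated expansion.

If $R$ vanishes near $(x_0,s)$, then the integral in \eqref{eq-rep} vanishes by analyticity. Hence $\Lambda(s)\le P(x_0,s)-2\eps$, and $w\equiv0$ by Theorem \ref{thm-B}(i).
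\end{proof}

\section{The Geometric Flows}\label{sec-Geom}

For each flow, we verify admissibility, (H1), and (H2). The unknown will be a fixed smooth function plus $\rho u$. Since $D(\rho u)=uD\rho+\rho Du$, a $C^s$-bound for $J^1u$ is a $C^{s+1}$-bound for the flow.

\subsection{The Mean Curvature Flow}

\begin{proof}[Proof of Theorem \ref{thm-D}]
Identify $S^n_+$ with a ball by stereographic projection and take $\rho=y$. Let $\varphi_*$ be a smooth extension of the boundary value with zero normal derivative, and write $\varphi=\varphi_*+yu$. Let $a_{ij}$ be the matrix in parentheses in \eqref{eq-mcf}. Then
$$
\partial_tu=a_{ij}\big(y^2\nabla_{ij}u+2yy_iu_j+yu\nabla_{ij}y+y\nabla_{ij}\varphi_*\big)-n\nabla y\cdot\nabla\varphi,
$$
with $\nabla\varphi=\nabla\varphi_*+u\nabla y+y\nabla u$. This has the form \eqref{eq-main}. It is a scalar quasilinear equation on hyperbolic space, uniformly parabolic while $J^1u$ is bounded. By the interior $C^{1,\alpha}$ and Schauder estimates \cite{LSU}, it has a short-time solution with all $J^lu$ bounded. This solution continues, with uniform bounds, as long as $J^1u$ is bounded. Uniqueness follows from the comparison principle for \eqref{eq-mcf}.

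Step 1. We bound $W=\sqrt{1+|\nabla\varphi|^2}$. Let $\Delta$ be the Laplacian of the evolving hypersurface and $A$ its second fundamental form, and differentiate in $t$ along the normal motion. The normal component $\Theta=1/(yW)$ of the dilation Killing field satisfies
$$(\partial_t-\Delta+n)\Theta=|A|^2\Theta\ge0.$$
The function $\zeta=1/y$ is the hyperbolic cosine of the distance to the vertical axis. Its ambient Hessian is $\zeta g_{\mathbb H}-y\,e\otimes e$, where $e$ is the unit vector along the dilation field. Hence
$$(\partial_t-\Delta+n)(\zeta-1/n)\le y-1\le0.$$
We apply the maximum principle with the barrier $\eps e^{Kt}\zeta^2$, $K$ large, and let $\eps\to0$. This gives $\Theta\ge(\zeta-1/n)/\sup W(\cdot,0)$. Since $\zeta\ge1$ and $n\ge2$, we get $W\le2\sup W(\cdot,0)$.

Step 2. By Guan and Spruck \cite{GS}, \eqref{eq-mcf} has a stationary solution $\varphi_\infty\in C^\infty(S^n_+)\cap C^{1,1}(\bar S^n_+)$ with the given boundary value. Then $(\partial_t-L)(\varphi-\varphi_\infty)=0$, where
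$$L=y^2a_{ij}\nabla_{ij}-ny\nabla y\cdot\nabla+y^2\beta\cdot\nabla$$
and $\beta$ is bounded. Set $\psi=1-e^{-Ky}$. We use $\nabla_{ij}y=-y\delta_{ij}$, $y^2+|\nabla y|^2=1$, and Step 1. For $K$ large,
\begin{align*}
L\psi&=Ke^{-Ky}\big(-y^3a_{ii}-ny|\nabla y|^2-Ky^2a_{ij}y_iy_j+y^2\beta\cdot\nabla y\big)\\
&\le Ke^{-Ky}(-y+Cy^2/K)\le-\delta\psi .
\end{align*}
Hence $|\varphi-\varphi_\infty|\le Cye^{-\delta t}$. Together with Step 1, this bounds $J^1u$. So $u$ exists for all time and is admissible, with a limit $v$ independent of $\varphi_0$.

Step 3. On the boundary, for $p=q\nabla y$, we have $F=2aq-n(u+q)$. From $F(x,v,0)=0$, we get $v=0$ there, and hence $a=1$. Therefore
$$P(\mu)=\mu(\mu-1)+(2-n)\mu-n=(\mu+1)(\mu-n).$$
The right-hand side of \eqref{eq-mcf} equals $y^{n+2}W\operatorname{div}(y^{-n}\nabla\varphi/W)$. So $\cL$ is symmetric for the weight $y^{-n}/W$, with $W$ evaluated at $\varphi_\infty$. Thus (H1) and (H2) hold with $m=(n-1)/2$, and
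$$\gamma=n,\qquad P(k-1)=k(k-n-1),\qquad P(m)=-(n+1)^2/4.$$

Theorem \ref{thm-A} gives the smoothness, (i), and the upper bound in (ii). Suppose that two flows as in (ii) both have a smaller rate. By Lemma \ref{lem-smooth} and Taylor's formula, $|u-\tilde u|\le Cy^{k-1}e^{\omega t}$ near a boundary point, with $\omega<P(k-1)$. By Theorem \ref{thm-B}(i), they coincide. The inequality in (iii) is Theorem \ref{thm-B}(ii).

For optimality, take $\tilde\varphi=\varphi_*=0$ and $\varphi_0\ne0$ with compact support. Then $w(\cdot,t)\in\cH^\infty$, and $\cL=\Delta_{\mathbb H^n}-n$ has spectrum $(-\infty,-(n+1)^2/4]$. By Remark \ref{rem-spec} and Theorem \ref{thm-key}(i), the rate equals $-(n+1)^2/4$.
\end{proof}

\subsection{The Harmonic Map Heat Flow}

\begin{proof}[Proof of Theorem \ref{thm-E}]
Set $\rho=(1-|x|^2)/2$. We use two results of Li and Tam. By \cite{LT1}, the flow exists for all time and is unique among flows with energy density bounded on finite time intervals. By interior estimates, $|\partial_t\phi|$ is then also bounded on such intervals, in the hyperbolic metric. By \cite{LT2,LT3}, $f$ has a proper harmonic extension $\phi_\infty\in C^1(\bar B^n)$ whose normal derivative is nonzero and normal to $S^{N-1}$. In particular, $\phi_\infty$ has bounded energy density and lies at a bounded distance from $\phi_0$.

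Step 1. We prove admissibility. In this step, $\Delta$, the distance $d$, and the norms of differentials are hyperbolic. Set $E=\cosh d(\phi,\phi_\infty)-1$. In the hyperboloid model, with the Minkowski product $(\cdot,\cdot)$,
\begin{align*}
(\Delta-\partial_t)E&=(|d\phi|^2+|d\phi_\infty|^2)(1+E)-2(d\phi,d\phi_\infty)\\
&\ge|d\phi_\infty^\perp|^2E+(|d\phi|-|d\phi_\infty|)^2 .
\end{align*}
Here $\perp$ denotes the part orthogonal to the geodesic joining $\phi$ to $\phi_\infty$. Let $V$ be the square of the second largest singular value of $d\phi_\infty$. Then $|d\phi_\infty^\perp|^2\ge V$. Also, $V\ge c>0$ near the boundary, because $\phi_\infty$ has rank at least two there. Since
$$\Delta\rho^{1/2}=-\tfrac12\rho^{1/2}\big[(n-\tfrac32)|x|^2+n\rho\big]<0,$$
we have $(\Delta-V)(1+\rho^{1/2})\le-2\delta(1+\rho^{1/2})$ for some $\delta>0$. The maximum principle gives $E\le Ce^{-2\delta t}$.

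By the Bochner formula, $(\partial_t-\Delta)|d\phi|^2\le2(n-1)|d\phi|^2$. For $K$ large, $e=|d\phi|^2+KE$ therefore satisfies $(\partial_t-\Delta)e\le-e+C$. So $|d\phi|$ is bounded for all time.

Let $\phi_*$ be smooth in $\bar B^n$ and equal to $f(x/|x|)$ near the boundary, and write $\phi=\phi_*+\rho u$. In Euclidean terms, the flow is
$$
\partial_t\phi=\rho^2\partial_{ii}\phi+(n-2)\rho\,x\cdot D\phi+\frac{2\rho^2}{1-|\phi|^2}\big[2(\phi\cdot\partial_i\phi)\partial_i\phi-|D\phi|^2\phi\big].
$$
The quotient $(1-|\phi|^2)/\rho$ is a smooth function of $(x,u)$, and it has a positive lower bound along the flow. After division by $\rho$, the system has the form \eqref{eq-main} with $a_{ij}=\delta_{ij}$. (We cut off $F$ outside the compact range of the one or two flows under consideration.) The bounds above show that $J^1u$ is bounded and that $u$ converges uniformly and exponentially fast to $v=(\phi_\infty-\phi_*)/\rho$. By interior estimates, $u$ is admissible.

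Step 2. We compute $\bP$. On the boundary, for $p_i=\rho_iq$ and $b=u+q$,
$$F=2q-(n-2)b-\frac{2(f\cdot b)b-(|df|^2+|b|^2)f}{f\cdot u}.$$
The equation $F(x,v,0)=0$ gives $v=-|df|f/\sqrt{n-1}$. At this point, $F_q=-(n-2)I$, while $F_u$ equals $-n$ on $f^\perp$ and $-2(n-1)$ on $\R f$. Hence
$$P_1(\mu)=(\mu+1)(\mu-n),\qquad P_N(\mu)=\mu^2-(n-1)\mu-2(n-1).$$
The operator $\cL$ is the Jacobi operator of $\phi_\infty$, applied to the variation $\rho w$ and divided by $\rho$. It is symmetric for the weight $\rho^{2-n}(1-|\phi_\infty|^2)^{-2}$. Thus (H1) and (H2) hold with $m=(n-1)/2$, and
$$
\gamma_1=n,\qquad\gamma_N=\frac{n-1+\sqrt{(n-1)(n+7)}}2,\qquad P_N(m)=-\frac{(n-1)(n+7)}4 .
$$
Note that $\gamma_N<n+1$, since $P_N(n+1)=4$. The conclusions follow from Theorems \ref{thm-A} and \ref{thm-B} as in the preceding proof.
\end{proof}

\section{Appendix: Unique Continuation from the Boundary}\label{sec-App}

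We need a form of Mazzeo's theorem \cite{M2} for $\ell^2$-valued functions and for coefficients that are not smooth up to the boundary.

\begin{lemma}\label{lem-Carleman}
Let $a_{ij}\in\cA^\sigma$ be real and positive definite in $\bar\Omega$, and let $U$ be a neighborhood of $x_0\in\partial\Omega$. There is a smaller neighborhood $U'$ with the following property. If a smooth function $z:U\cap\Omega\to\ell^2$ satisfies
$$|\rho^2a_{ij}\partial_{ij}z|\le C|J^1z|,\qquad|J^2z|\le C_M\rho^M\quad\text{for all }M,$$
then $z=0$ in $U'\cap\Omega$.
\end{lemma}

\begin{proof}
We use coordinates $(x',\rho)$ centered at $x_0$; the hypotheses keep their form. For small $r$ and $\eps$, set
$$h=r^2-|x'|^2,\qquad\Phi=\log(h/\rho),\qquad\mathcal O=\{0<\rho<\eps h\}.$$
For $p=(p',\rho_p)\in\mathcal O$, rescale by $x=(p',0)+\rho_py$, with $y\in B_{1/2}(e_n)$. Then $\Phi$ differs from $-\log y_n$ by a constant and by a term of $C^3$-norm $O(\eps)$. Also, $a_{ij}$ is $C^2$-close to the constant matrix $a_{ij}(x_0)$. For this matrix, the weight $\Phi_0=-\log y_n$, and $\zeta=\xi+i\tau D\Phi_0$ with $\xi\in\R^n$ and $\tau\ne0$,
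$$\partial_{kl}\Phi_0\,(a_{ki}\zeta_i)\overline{(a_{lj}\zeta_j)}=y_n^{-2}|a_{nj}\zeta_j|^2\ge\tau^2y_n^{-4}a_{nn}^2>0.$$
This is H\"ormander's strong pseudoconvexity condition, and it persists with uniform constants under small perturbations. By \cite[Theorem 8.3.1]{H1}, for $f\in C_c^\infty(B_{1/2}(e_n))$ and $\tau\ge\tau_0$,
$$\int e^{2\tau\Phi}(\tau^3|f|^2+\tau|Df|^2)\,dy\le C\int e^{2\tau\Phi}|a_{ij}\partial_{ij}f|^2dy,$$
with $C$ and $\tau_0$ independent of $p$. We sum these estimates using a partition of unity subordinate to such balls, with bounded overlap. The commutators are of first order and are absorbed for large $\tau$. Hence, for $f\in C_c^\infty(\mathcal O)$,
$$\tau\int e^{2\tau\Phi}|J^1f|^2\rho^{-n}dx\le C\int e^{2\tau\Phi}|\rho^2a_{ij}\partial_{ij}f|^2\rho^{-n}dx .$$
By summing over components, this also holds for $\ell^2$-valued functions.

Set $c=\log(1/\eps)$. Take a smooth function $\kappa$ with $\kappa=0$ on $(-\infty,c+1]$ and $\kappa=1$ on $[c+2,\infty)$. Since $z$ vanishes to infinite order and $e^{\tau\Phi}\le C_\tau\rho^{-\tau}$, we may take $f=\kappa(\Phi)z$, by cutting off near $\rho=0$ and passing to the limit. The function $J^2(\kappa(\Phi))$ is bounded. Using the differential inequality, we obtain, for all large $\tau$,
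$$\int_{\{\Phi>c+2\}}e^{2\tau\Phi}|z|^2\rho^{-n}dx\le Ce^{2\tau(c+2)}.$$
Letting $\tau\to\infty$, we conclude that $z=0$ in $\{\Phi>c+2\}$. This set is the part in $\Omega$ of a neighborhood of $x_0$.
\end{proof}

\end{document}
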